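\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\bfa{\mathbf{a}}
\def\bfd{\mathbf{d}}
\def\bfe{\mathbf{e}}
\def\bfs{\mathbf{s}}
\def\QQ{\mathbf{Q}}
\def\C{\mathcal{C}}
\def\T{\mathbb{T}}

\begin{document}

\title[Formulas for transjective cluster monomials]{Combinatorial formulas for transjective cluster monomials of acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Li and Nguyen expressed the cluster monomials of a type $A$ quiver as sums over compatible 0-1 sequences. We give a formula of the same kind in arbitrary rank and in wild type. It applies to all transjective cluster variables of a connected acyclic quiver whose underlying graph is not a tree, and to their products. The compatibility rule forbids one pattern $1\cdots10\cdots0$ at each position. We show that no rule of this shape covers all cluster variables. In type $A$, we also extend their bijection with broken lines from cluster variables to all cluster monomials and all generic endpoints.
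\end{abstract}

\maketitle

\section{Introduction}

A cluster variable, in the sense of Fomin and Zelevinsky \cite{FZ1}, is a Laurent polynomial in the variables of any cluster, and its coefficients are nonnegative \cite{LS2,GHKK}. It is natural to ask for simple objects that these coefficients count. We recall the scope of the main answers.

\begin{itemize}\itemsep=5pt
\item \textbf{Matchings and paths:} These give positive formulas for cluster algebras from surfaces \cite{MS,MSW} and for acyclic seeds of classical type \cite{Ya}. They depend on the special geometry of those cases.

\item \textbf{Dyck paths:} The colored subpaths of \cite{LS1} and the compatible pairs of \cite{LLZ} reach wild type, but only in rank $2$. Rupel and Weist \cite{RW} explained them by cell decompositions of quiver Grassmannians of Kronecker quivers.

\item \textbf{General formulas:} Broken lines \cite{GHKK} apply to every seed, but they require the scattering diagram as input, and in wild type this diagram is very complicated. The closed formulas of \cite{Gu,LMN} also apply to every seed, but their terms have both signs.

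\item \textbf{Globally compatible sequences (GCSs):} In type $A$, Lee, Li and Nguyen \cite{LLN} wrote the cluster monomial with \textbf{d}-vector $(a_1,\dots,a_n)$ as a sum over 0-1 sequences with $a_i$ entries at vertex $i$. The rule is that certain pairs of entries may not equal $(1,0)$. For cluster variables and special endpoints, they matched GCSs with broken lines.
\end{itemize}

Two problems are left open in \cite{LLN}: to find such a model in higher rank outside type $A$, and to extend the bijection to cluster monomials \cite[Remark 7.4]{LLN}. Our goal is the following.

\emph{Extend the formula by 0-1 sequences to wild cluster algebras of any rank, and complete the comparison with broken lines in type $A$.}

We prove three results.

-- In Theorem \ref{main} and Corollary \ref{cor}, we replace the forbidden pairs $(1,0)$ by forbidden runs $1^p0^q$. This gives a cancellation-free formula for every transjective cluster variable, that is, every variable in the frieze generated by sink and source mutations. The quiver can be any connected acyclic quiver with a multiple edge or an unoriented cycle, and there is a skew-symmetrizable version. We know of no earlier formula of this kind for a general wild quiver.

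-- In Theorem \ref{bij}, we give a bijection between GCSs and broken lines for every cluster monomial of every type $A$ quiver and every generic endpoint. Burcroff and Lee \cite{BL} had obtained bijections in rank $2$, which are complete for the $A_2$ and Kronecker quivers.

-- In Proposition \ref{counter}, we show that the word ``transjective'' cannot be dropped from the first result: a cluster variable of type $\tilde E_6$ has no formula by forbidden runs.

The first problem is therefore solved only in part. For trees, Theorem \ref{main} covers all of type $A$ but in general only some of the transjective variables, so it does not settle types $D$ and $E$. It remains open whether a more flexible rule works for all cluster variables.

The closest earlier work is \cite{RW}. For the Kronecker quiver, Rupel and Weist filter a preprojective representation so that the quotients are ``truncated preprojectives'' on the universal cover, and they label cells by subsets obeying implications between subquivers. We take the covering tree and the truncations from them. Our gluing step is modeled on the multiplication formula for one-dimensional extensions in \cite{CEFR}. The new ingredient is a choice of root and orderings that makes the recursion close up in every rank. The proof uses only exchange relations.

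In \S2 we fix notation. In \S3 we construct the model and state the formula, which is proved in \S4. The bijection is in \S5. In \S6 we give examples and the counterexample.

\section{Background on acyclic cluster algebras}

\subsection{Transjective cluster variables}
Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ matrix with $n\ge2$. Put $c_{ij}=|b_{ij}|$, and write $i\to j$ if $b_{ij}<0$. The exchange relation at $k$ in the coefficient-free cluster algebra is
\[
x_kx_k'=\prod_{i\to k}x_i^{c_{ik}}+\prod_{k\to j}x_j^{c_{jk}}.
\]
A quiver corresponds to a skew-symmetric $B$, with $c_{ij}$ arrows between $i$ and $j$. In \S\S2--4 we assume that $B$ is connected and acyclic, and numbered so that $i\to j$ implies $i>j$. The indices of $c_{ij}$ are read modulo $n$.

Each mutation in the sequence $1,2,\dots,n,1,2,\dots$ takes place at a sink. Put $X_t=x_{t+n}$ for $1-n\le t\le0$. The variable created at step $t\ge1$ is then given by
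\begin{equation}\label{X}
X_tX_{t-n}=\prod_{t-n<r<t}X_r^{c_{rt}}+1 .
\end{equation}
We call the $X_t$ with $t\ge 1$ \emph{preprojective}. The matrix $-B$ defines the same cluster algebra, and its preprojective variables are called \emph{preinjective}. A cluster variable is \emph{transjective} if it is initial, preprojective or preinjective.

Define $\bfd_t\in\mathbb Z^n$ and nonzero rational functions $F_t(y_1,\dots,y_n)$ as follows. For $t\le0$ put $\bfd_t=0$ and $F_t=1$. For $t\ge1$ put
\begin{align}
\bfd_t&=\sum_{t-n<r<t}c_{rt}\bfd_r-\bfd_{t-n}+\delta_t,\label{d}\\
F_tF_{t-n}&=\Pi_t+y^{\bfd_t},\qquad\text{where }\ \Pi_t=\prod_{t-n<r<t}F_r^{c_{rt}}.\label{F}
\end{align}
Here $\delta_t$ is the unit vector $\bfe_t$ if $t\le n$, and $\delta_t=0$ otherwise. Finally, let
\[
\alpha_k=x_k^{-1}\prod_{i\to k}x_i^{c_{ik}},\qquad
\beta_k=x_k^{-1}\prod_{k\to j}x_j^{c_{jk}},\qquad
\hat y_k=\beta_k/\alpha_k .
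\]

\begin{lemma}\label{sep}
For $t\ge1$ we have $X_t=\alpha^{\bfd_t}F_t(\hat y)$.
\end{lemma}
\begin{proof}
Put $G_t=X_t$ for $1-n\le t\le0$ and $G_t=\alpha^{\bfd_t}$ for $t\ge1$. By \eqref{d},
\[
G_tG_{t-n}=\prod_{t-n<r<t}G_r^{c_{rt}}\qquad(t\ge1).
\]
When $t\le n$, the factor $\alpha_t$ accounts for $G_{t-n}$ and for the terms with $r\le0$.

Next, $\beta^{\bfd_t}=G_{t-n}^{-1}$ by induction on $t\ge1$. For $t\le n$ we have $\beta^{\bfd_t}=\beta_t\prod_{1\le r<t}x_r^{-c_{rt}}=x_t^{-1}$, and for $t>n$ the two sides satisfy the same recursion. Hence $G_tG_{t-n}\hat y^{\bfd_t}=1$. Multiplying \eqref{F} by $G_tG_{t-n}$ shows that the elements $G_tF_t(\hat y)$ satisfy \eqref{X}.
\end{proof}

\subsection{The covering tree}
Let $\T$ be the tree whose vertices $v$ have types $i(v)\in\{1,\dots,n\}$, and in which a vertex of type $k$ has exactly $c_{jk}$ neighbors of type $j$. For a quiver, $\T$ is the universal cover of the underlying graph, with multiple edges retained. So $\T$ is infinite unless that graph is a tree.

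A \emph{pair} $(v,t)$ consists of a vertex $v$ and an integer $t\equiv i(v)\pmod n$, its \emph{time}. For a neighbor $u$ of $v$, let $t_u$ be the unique integer with $t-n<t_u<t$ and $t_u\equiv i(u)\pmod n$. We call $(u,t_u)$ the \emph{predecessor} of $(v,t)$ at $u$. Then $\Pi_t=\prod_uF_{t_u}$, and the sum in \eqref{d} is $\sum_u\bfd_{t_u}$. Note that the predecessor of $(u,t_u)$ at $v$ is $(v,t-n)$.

Choose a root of $\T$, so that we can speak of parents and children.

\begin{definition}
Starting from $(v,t)$, pass repeatedly to the predecessor at the parent until the root is reached. The pair $(v,t)$ is \emph{accessible} if the final time is at most $n$.
\end{definition}

If $(v,t)$ is accessible, then so are $(v,t-n)$ and all predecessors of $(v,t)$. If in addition $t>n$, then $v$ is not the root.

\section{Run systems}

\subsection{Compatible sequences}

\begin{definition}
A \emph{run system} $W$ is a word $w_1\cdots w_N$ in the letters $1,\dots,n$, together with a set of triples $(k,p,q)$ with $1\le p\le k$ and $1\le q\le N-k$. The triples are called \emph{forbidden runs}, and $(k,p,q)$ is said to lie \emph{at the gap $k$}. A sequence $\bfs\in\{0,1\}^N$ is \emph{compatible} if no forbidden run $(k,p,q)$ satisfies
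\[
s_{k-p+1}=\dots=s_k=1\quad\text{and}\quad s_{k+1}=\dots=s_{k+q}=0 .
\]
\end{definition}

We write $|W|=N$. The \emph{content} of $W$ is the vector $\bfa(W)$ whose $i$-th entry is the number of letters $i$. Let $|\bfs_i|$ and $|\bar\bfs_i|$ be the numbers of letters $i$ at which $\bfs$ is $1$ and $0$, respectively. Put
\[
\Phi(W)=\sum_{\bfs\text{ compatible}}\ \prod_iy_i^{|\bfs_i|}.
\]
The empty system has $\Phi=1$. A single letter is regarded as a system with no forbidden runs.

Let $W,W'$ be nonempty and let $1\le\ell\le|W'|$. We define $W*_\ell W'$ by concatenating the words, keeping the forbidden runs of both, and adding the run $(|W|,|W|,\ell)$. Thus the new rule is that \emph{if $W$ is filled with ones, then $W'$ may not begin with $\ell$ zeros}. If $W'$ is empty, we put $W*_\ell W'=W$.

\subsection{Construction of the word}\label{construction}
An \emph{ordering} $\sigma$ of the rooted tree $\T$ is a total order on the children of each vertex. For a vertex $v$ other than the root, $\sigma^v$ is obtained from $\sigma$ by moving $v$ to the last place among its siblings.

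Let $(v,t)$ be accessible, and let $u_1,\dots,u_m$ be the children of $v$ in the order $\sigma$. Let $u_0$ be the parent of $v$, and write $t_j=t_{u_j}$. If $v$ is the root, we put $t_0=0$. We define systems $W^\sigma_j(v,t)$ for $0\le j\le m$ by induction on $t$, and we write
\[
W^\sigma(v,t)=W^\sigma_m(v,t),\qquad \check W^\sigma(v,t)=W^\sigma_{m-1}(v,t)\quad(\text{if }m\ge1).
\]
All these systems are empty for $t\le0$. For $t\ge1$ there are two steps.

\smallskip
\noindent\textbf{Step 1:} Let $V=\check W^{\sigma^v}(u_0,t_0)$, or let $V$ be empty if $v$ is the root. Put
\[
W_0^\sigma(v,t)=\begin{cases} i(v)*_1V,&\text{if }t\le n;\\ V,&\text{if }t>n.\end{cases}
\]

\noindent\textbf{Step 2:} For $j=1,\dots,m$ put
\[
W_j^\sigma(v,t)=W_{j-1}^\sigma(v,t)*_{\ell_j}W^\sigma(u_j,t_j),\qquad
\ell_j=\big|W^{\sigma^{u_j}}_{j-1}(v,t-n)\big|+\varepsilon_j,
\]
where $\varepsilon_j=1$ if $t_j\le n$ and $\varepsilon_j=0$ otherwise.

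\smallskip
In words, we take the word of the parent with its last block removed, and then append one block for each child. We check in \S4 that $\ell_j$ lies in the required range. By construction, there is exactly one forbidden run at each gap.

\subsection{The formula}

\begin{theorem}\label{main}
Let $(v,t)$ be accessible with $t\ge1$, and let $W=W^\sigma(v,t)$ for any ordering $\sigma$. Then $W$ has content $\bfd_t=(a_1,\dots,a_n)$, we have $F_t=\Phi(W)$, and
\begin{equation}\label{formula}
X_t=\Big(\prod_{i=1}^nx_i^{-a_i}\Big)\sum_{\bfs}\prod_{i=1}^nx_i^{e_i},
\quad\text{where }\ e_i=\sum_{i\to j}c_{ij}|\bar\bfs_j|+\sum_{k\to i}c_{ik}|\bfs_k|,
\end{equation}
and $\bfs$ runs over the compatible sequences of $W$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\T$ is infinite. This holds for every connected acyclic quiver whose underlying graph is not a tree. Then every preprojective cluster variable is given by \eqref{formula}, and every preinjective one is given by \eqref{formula} for $-B$. A cluster monomial in transjective variables is given by the product of these formulas and a monomial in the initial variables.
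\end{corollary}

For a product of preprojective variables, one simply concatenates the systems without adding new runs. For a product involving both kinds, one sums over tuples of compatible sequences.

\begin{remark}
If $\T$ is infinite, then $\bfd_t\ge0$ for all $t$. So \eqref{d} and \eqref{F} are the recursions for \textbf{c}-vectors and $F$-polynomials in \cite{FZ4}, and $\Phi(W)$ is the $F$-polynomial of $X_t$. By the separation formula of \cite{FZ4}, the same sequences give the expansion with arbitrary coefficients. They also give it in any larger seed, acyclic or not, that has $B$ as a principal submatrix.
\end{remark}

\begin{remark}
Theorem \ref{main} covers all linear quivers, to which \cite{LLN} reduces type $A$. Indeed, a pair is accessible for some root exactly when the corresponding module is reached from a projective by a sectional path. In type $A$, each indecomposable module $M$ lies on a full diagonal $L\to\dots\to M\to\dots\to\tau L[1]$ of the Auslander--Reiten quiver of the derived category. If there is no projective from $L$ to $M$, then $L$ is a nonprojective module. Then $\tau L[1]$ is not a module, so the diagonal meets an injective at or after $M$. Thus the theorem applies to $B$ or to $-B$. In this case the letters are distinct, and the compatible sequences are the GCSs, up to exchanging $0$ and $1$.
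\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

For $0\le k\le|W|$, let $\Phi_k(W)$ be the part of $\Phi(W)$ coming from sequences that begin with $k$ zeros. The all-zero sequence is compatible, so $\Phi_{|W|}(W)=1$.

\begin{lemma}\label{glue}
Let $W$ be nonempty.
\begin{enumerate}
\item[(a)] If $W'$ is nonempty, then $\Phi(W*_\ell W')=\Phi(W)\Phi(W')-y^{\bfa(W)}\Phi_\ell(W')$.
\item[(b)] $\Phi_k(W*_\ell W')=\Phi_k(W)\Phi(W')$ for $1\le k\le|W|$.
\item[(c)] $\Phi_{|W|+k}(W*_\ell W')=\Phi_k(W')$ for $0\le k\le|W'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a compatible sequence on $W$ and one on $W'$. Their concatenation fails to be compatible exactly when the first is all ones and the second begins with $\ell$ zeros. The all-one sequence is compatible, which gives (a). In (b) and (c) the first entry is $0$, so the new run imposes no condition.
\end{proof}

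We prove a formula for all the truncations $W_j$ at once. We use the notation of \S\ref{construction}.

\begin{proposition}\label{key}
Let $(v,t)$ be accessible with $t\ge1$, and let $0\le j\le m$. Then $W_j=W_j^\sigma(v,t)$ is well defined and nonempty, its content is
\[
\bfa_j=\bfd_{t_0}+\dots+\bfd_{t_j}-\bfd_{t-n}+\delta_t,
\]
and
\begin{equation}\label{trunc}
F_{t-n}\,\Phi(W_j)=\prod_{k=0}^jF_{t_k}+y^{\bfa_j}\prod_{k=j+1}^mF_{t_k-n}.
\end{equation}
In particular, $W^\sigma(v,t)$ has content $\bfd_t$ and $\Phi(W^\sigma(v,t))=F_t$.
\end{proposition}

\begin{proof}
The last sentence is the case $j=m$, by \eqref{d} and \eqref{F}. It also holds trivially for $t\le0$. We use induction on $t$, for all $v$ and $\sigma$ simultaneously, and then induction on $j$.

\smallskip
\noindent\underline{Case 1: $j=0$ and $t\le n$.}
The block omitted from $V$ has time $t-n\le0$, so it is empty. Hence $V$ has content $\bfd_{t_0}$ and $\Phi(V)=F_{t_0}$. This is also true when $V$ is empty.

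Every gluing performed at a time at most $n$ has $\ell=1$. By induction on the number of gluings, a compatible sequence on $W_0=i(v)*_1V$ that starts with $1$ is therefore all ones. By Lemma \ref{glue}(c), the sequences starting with $0$ contribute $\Phi(V)$. So
\[
\Phi(W_0)=F_{t_0}+y^{\bfe_t+\bfd_{t_0}}.
\]
This is \eqref{trunc}, because $F_{t-n}$ and all $F_{t_k-n}$ equal $1$.

\smallskip
\noindent\underline{Case 2: $j=0$ and $t>n$.}
Put $r=t_0$, so that $1\le t-n<r<t$. Here $W_0=\check W^{\sigma^v}(u_0,r)$, and the omitted child is $v$, with time $t-n$. By induction, $W_0$ is nonempty, its content is $\bfd_r-\bfd_{t-n}=\bfa_0$, and
\[
F_{r-n}\Phi(W_0)=\Pi_r/F_{t-n}+y^{\bfa_0}F_{t-2n}.
\]
Multiply by $F_{t-n}$ and apply \eqref{F}, first at $t-n$ and then at $r$:
\[
F_{r-n}F_{t-n}\Phi(W_0)=\Pi_r+y^{\bfa_0}\big(\Pi_{t-n}+y^{\bfd_{t-n}}\big)
=F_rF_{r-n}+y^{\bfa_0}\Pi_{t-n}.
\]
Since $\Pi_{t-n}=F_{r-n}\prod_{k=1}^mF_{t_k-n}$, canceling $F_{r-n}$ gives \eqref{trunc}.

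\smallskip
\noindent\underline{Case 3: $j\ge1$.}
Put $r=t_j$. If $r\le0$, neither side of \eqref{trunc} changes from $j-1$ to $j$. So assume $r\ge1$, and let $U=W^\sigma(u_j,r)$. By induction, $U$ has content $\bfd_r$ and $\Phi(U)=F_r$. Put
\[
H=\prod_{k=j+1}^mF_{t_k-n},\qquad K=\Pi_r/F_{t-n}.
\]
Thus $K$ is the product of the values of $\Phi$ on the blocks appended to $U$ in Step 2. We claim that
\begin{equation}\label{claim}
1\le\ell_j\le|U|\qquad\text{and}\qquad\Phi_{\ell_j}(U)=HK .
\end{equation}

Let $\sigma'=\sigma^{u_j}$. Step 1 for $(u_j,r)$ uses the system $V'=\check W^{\sigma'}(v,t-n)$, preceded by one letter if $\varepsilon_j=1$.

If $t\le n$, then $V'$ is empty, $\ell_j=\varepsilon_j=1$ and $H=1$. So $\Phi_{\ell_j}(W_0^\sigma(u_j,r))=1=H$.

Suppose that $t>n$. In $\sigma'$ the children of $v$ come in the order
\[
u_1,\dots,u_{j-1},u_{j+1},\dots,u_m,u_j .
\]
Hence $V'$ is obtained from the nonempty system $W^{\sigma'}_{j-1}(v,t-n)$, of length $\ell_j-\varepsilon_j$, by appending the blocks $W^{\sigma'}(u_k,t_k-n)$ for $k>j$. Lemma \ref{glue}(b) gives $\Phi_{\ell_j-\varepsilon_j}(V')=H$. Using Lemma \ref{glue}(c) when $\varepsilon_j=1$, we again get $\Phi_{\ell_j}(W_0^\sigma(u_j,r))=H$.

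In both cases $1\le\ell_j\le|W_0^\sigma(u_j,r)|$. Applying Lemma \ref{glue}(b) to the remaining blocks of $U$ proves \eqref{claim}.

So $W_j$ is well defined, with content $\bfa_{j-1}+\bfd_r=\bfa_j$. By Lemma \ref{glue}(a), \eqref{claim}, and \eqref{trunc} for $j-1$,
\begin{align*}
F_{t-n}\Phi(W_j)
&=F_r\Big(\prod_{k=0}^{j-1}F_{t_k}+y^{\bfa_{j-1}}F_{r-n}H\Big)-y^{\bfa_{j-1}}H\,F_{t-n}K\\
&=\prod_{k=0}^jF_{t_k}+y^{\bfa_{j-1}}H\big(F_rF_{r-n}-\Pi_r\big).
\end{align*}
The last parenthesis equals $y^{\bfd_r}$ by \eqref{F}. This proves \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key} and Lemma \ref{sep},
\[
X_t=\alpha^{\bfd_t}\sum_{\bfs}\prod_k\hat y_k^{|\bfs_k|}
=\sum_{\bfs}\prod_k\alpha_k^{|\bar\bfs_k|}\beta_k^{|\bfs_k|}.
\]
Collecting the powers of each $x_i$ gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $t\ge1$, choose a vertex $v$ with $i(v)\equiv t\pmod n$. Since $\T$ is infinite and locally finite, we can choose the root at distance $t$ from $v$. Each passage to a predecessor lowers the time, so $(v,t)$ is accessible and Theorem \ref{main} applies. The matrix $-B$ has the same covering tree, so the same argument treats the preinjective variables.
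\end{proof}

\section{A bijection between GCSs and broken lines}

In this section $Q$ is any type $A$ quiver, possibly with 3-cycles, and we use principal coefficients.

\subsection{Chambers and broken lines}
We recall the following facts from \cite[\S\S2--4]{GHKK}. For the completeness of the fan in (i), see \cite{HPS}.

\begin{enumerate}\itemsep=3pt
\item[(i)] Up to the frozen directions, the chambers of the scattering diagram are the maximal cones of the \textbf{g}-vector fan, which is finite, simplicial and complete. They correspond to the clusters. Each facet carries a function $1+z^v$, where $v$ is parallel to the facet.

\item[(ii)] Let $u$ be a cluster monomial with \textbf{g}-vector $g$, and let $\QQ$ be a generic point of a chamber $\C$. The theta function $\vartheta_{\QQ,g}$ is the sum of the final monomials of the broken lines for $g$ ending at $\QQ$. It equals the expansion of $u$ in the cluster of $\C$, once each variable of that cluster is replaced by $z$ raised to its \textbf{g}-vector.

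\item[(iii)] Let $\C,\C'$ share a facet with function $1+z^v$, and let $\nu$ be the primitive normal vector that is positive on $\C$. The theta function in $\C'$ is obtained from the one in $\C$ by $z^m\mapsto z^m(1+z^v)^{\langle\nu,m\rangle}$.
\end{enumerate}

A segment of a broken line with exponent $m$ has velocity $-m$. So if it passes from $\C$ to $\C'$, then $d=\langle\nu,m\rangle>0$. At the crossing, its exponent becomes $m+kv$ for some $0\le k\le d$, and its coefficient is multiplied by $\binom dk$. For cluster monomials these coefficients can exceed $1$, so broken lines must be counted with multiplicity.

\begin{definition}
A \emph{marking} of a broken line assigns to each wall crossing, whether or not the line bends there, a sequence in $\{0,1\}^d$ with exactly $k$ ones.
\end{definition}

A broken line with final monomial $cz^m$ has exactly $c$ markings.

Fix a cluster monomial $u=u_1\cdots u_l$ with $l\ge1$, where the $u_j$ are cluster variables, possibly repeated. Let $E_j(\C)$ be the set of exponents in the theta function of $u_j$ in $\C$. By the type $A$ formulas \cite{MS,LLN}, all its coefficients are $1$, its denominator is squarefree, and its terms correspond to the GCSs of $u_j$ for the quiver of $\C$. By \cite[\S6]{LLN}, a GCS of $u$ amounts to one GCS for each factor. We therefore identify the set of GCSs of $u$ in $\C$ with
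\[
E(\C)=E_1(\C)\times\dots\times E_l(\C).
\]
The \emph{exponent} of $(m_1,\dots,m_l)\in E(\C)$ is $m_1+\dots+m_l$. The positive chamber gives the GCSs for $Q$ itself.

\begin{theorem}\label{bij}
Let $g$ be the \textbf{g}-vector of $u$, and let $\QQ$ be a generic point of any chamber $\C$. The construction in \S\ref{rule} is an exponent-preserving bijection from the marked broken lines for $g$ with endpoint $\QQ$ to the GCSs of $u$ in $\C$.
\end{theorem}

For $l=1$ there is only one exponent-preserving bijection. So Theorem \ref{bij} extends \cite[Theorem 7.13]{LLN}.

\subsection{Crossing one wall}\label{rule}
Take $\C,\C',\nu,v$ as in (iii). Let $E_j^+$, $E_j^0$, $E_j^-$ denote the parts of $E_j$ on which $\langle\nu,\cdot\rangle$ equals $1,0,-1$.

\begin{lemma}\label{wall}
These three parts exhaust $E_j(\C)$ and $E_j(\C')$. Moreover, $E_j^0(\C')=E_j^0(\C)$ and
\[
E_j^+(\C')=\bigsqcup_{m\in E_j^+(\C)}\{m,m+v\},\qquad
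E_j^-(\C)=\bigsqcup_{m\in E_j^-(\C')}\{m,m+v\}.
\]
\end{lemma}
\begin{proof}
On $E_j(\C)$, the number $\langle\nu,m\rangle$ is the exponent of the variable being exchanged, so it is at least $-1$. In the same way it is at most $1$ on $E_j(\C')$. Since $\langle\nu,v\rangle=0$, fact (iii) shows that the same values occur on both sides, which gives the first claim. The equalities are the three graded parts of (iii). The unions are disjoint because all coefficients are $1$.
\end{proof}

Let $(m_1,\dots,m_l)\in E(\C)$ have exponent $m$ with $d=\langle\nu,m\rangle>0$, and let $\epsilon\in\{0,1\}^d$. Put $J_\pm=\{j\mid m_j\in E_j^\pm(\C)\}$, so that $|J_+|=|J_-|+d$. We define $(m_1',\dots,m_l')\in E(\C')$ as follows.

\begin{enumerate}\itemsep=3pt
\item For $j\in J_-$, write uniquely $m_j=m_j'+b_jv$ with $m_j'\in E_j^-(\C')$ and $b_j\in\{0,1\}$.
\item List these $b_j$ in increasing order of $j$, and append $\epsilon$. Index the resulting sequence of length $|J_+|$ as $(b_j)_{j\in J_+}$, again in increasing order. For $j\in J_+$ put $m_j'=m_j+b_jv$.
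\item For all other $j$ put $m_j'=m_j$.
\end{enumerate}

The new exponent is $m+kv$, where $k$ is the number of ones in $\epsilon$. By Lemma \ref{wall}, the new tuple determines $J_\pm$ and all the $b_j$. Hence it determines both the old tuple and $\epsilon$.

Now take a marked broken line for $g$. Far out on its unbounded segment, it lies in a chamber $\C_0$ whose closure contains $g$. All the $u_j$ belong to the cluster of $\C_0$, so $E(\C_0)$ consists of one tuple, with exponent $g$. Carry this tuple along the line. At each crossing, apply the rule above with the marking as $\epsilon$. The exponent of the tuple always equals that of the current segment, and we arrive at a GCS in the chamber of $\QQ$.

\subsection{Proof of Theorem \ref{bij}}
We have seen that the map preserves exponents. To prove injectivity, we recover the marked line from its GCS. Let $m$ be the exponent of the GCS, and follow the ray from $\QQ$ in the direction $m$. If the ray meets no wall, it is the whole broken line. Otherwise, the first wall it meets is the last crossing of the line. Inverting the rule of \S\ref{rule} gives the marking at that crossing and the preceding tuple, and hence the preceding exponent. Repeating this from the crossing point recovers the entire marked line.

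By (ii), both sets have as many elements as the sum of the coefficients in the expansion of $u$. So the injection is a bijection, and the retracing just described is its inverse. \qed

\section{Examples}

\begin{example}
Consider the wild quiver $3\rightrightarrows2\to1$. Setting all $x_i=1$ in \eqref{X} gives $X_1,\dots,X_5=2,3,10,2,67$. We compute $X_5$, for which $\bfd_5=(3,4,2)$.

Let $v$ have type $2$, and take one of its two neighbors of type $3$ as the root. The children of $v$ are $u_1$ of type $3$ and $u_2$ of type $1$, so $t_0=t_1=3$ and $t_2=4$. Step 1 gives the word $321$. Step 2 appends $32121$ with $\ell_1=2$, and then $2$ with $\ell_2=1$. The word is $321\,32121\,2$, with these forbidden runs:
\[
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
p&1&1&3&1&1&3&1&8\\
q&1&1&2&1&1&1&1&1
\end{array}
\]
The three pieces have $4$, $10$ and $2$ compatible sequences. Six of the sequences on the middle piece begin with $00$. So the total is $(4\cdot10-6)\cdot2-1=67$, and
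\[
X_5=x_1^{-3}x_2^{-4}x_3^{-2}\sum_{\bfs}x_1^{|\bfs_2|}\,x_2^{|\bar\bfs_1|+2|\bfs_3|}\,x_3^{2|\bar\bfs_2|}.
\]
\end{example}

\begin{example}
For three arrows from $2$ to $1$ and $t=3$, the word is $211\,2111\,2111$. Reading $2$ as a horizontal step and $1$ as a vertical step, this is the maximal Dyck path of type $3\times8$. The pairs $(p,q)$ at the ten gaps are
\[
(1,1),\ (2,1),\ (3,2),\ (1,1),\ (2,1),\ (3,1),\ (7,2),\ (1,1),\ (2,1),\ (3,1).
\]
There are $(5\cdot9-4)\cdot9-4=365$ compatible sequences, in agreement with \eqref{X}, which gives $(9^3+1)/2$.
\end{example}

The last example shows that forbidden runs cannot describe all cluster variables. Let $Q$ be the quiver of type $\tilde E_6$ with arrows
\[
o\to k_i\leftarrow f_i\qquad(i=1,2,3).
\]
The representation with $\mathbb C$ at every vertex and the identity on every arrow is exceptional. By \cite{CK,DWZ}, it corresponds to a cluster variable with $F$-polynomial $F=\sum_S\prod_{x\in S}y_x$, where $S$ runs over the successor-closed sets of vertices. The same $F$-polynomial occurs in every quiver that has $Q$ as a full subquiver, including acyclic quivers that are not trees.

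\begin{proposition}\label{counter}
No run system $W$ satisfies $\Phi(W)=F$.
\end{proposition}
\begin{proof}
Suppose that $\Phi(W)=F$. Comparing the top terms shows that each vertex occurs exactly once in $W$. So the compatible sequences are exactly the indicator sequences of the successor-closed sets. Order the vertices by their positions in $W$. Every sequence $0\cdots01\cdots1$ is compatible, so $x<y$ for each arrow $x\to y$. We claim:

\smallskip
\noindent$(*)$ If $x\to y$, and $z,z'$ are consecutive letters with $x<z<z'<y$, then $x\to z$ or $z'\to y$.

\smallskip
Suppose not. Let $S$ and $S'$ be the successor-closed sets generated by $x$ and by $z'$. Since $Q$ has no path of length two, $z\notin S$ and $y\notin S'$. Form the sequence that follows $S$ up to $z$ and follows $S'$ from $z'$ on. It reads $01$ at $z,z'$, so no factor $1^p0^q$ contains both positions. Hence it is compatible. But it is $1$ at $x$ and $0$ at $y$, a contradiction. This proves $(*)$.

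Number the arms so that $o<k_1<k_2<k_3$. Suppose that $o<f_2$. Since $f_2<k_2$, we may apply $(*)$ to $o\to k_3$ with $z=f_2$. It shows that the next letter is $f_3$, and so $f_3<k_2$. Applying $(*)$ again with $z=f_3$ shows that the letter after $f_3$ is $o$ or $f_3$, which is impossible.

Therefore $f_2<o<k_1<k_2$. Apply $(*)$ to $f_2\to k_2$, with $z'=k_1$ and with $z$ the letter just before $k_1$. Neither $f_2\to z$ nor $k_1\to k_2$ is an arrow, a contradiction.
\end{proof}

\end{document}
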